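# The optimal exponent in Edixhoven's conjecture on Galois orbits of CM points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $x\in\mathcal A_g(\overline{\mathbb Q})$ be a CM point, corresponding to a principally polarized abelian variety $A$. Put
$$R=Z(\operatorname{End}A),\quad \Delta=|\operatorname{Disc}R|,\quad K=R\otimes\mathbb Q,\quad d=\dim_{\mathbb Q}K\le 2g,$$
and let $\deg x$ be the size of the Galois orbit of $x$. Define
$$\delta_g=\sup\{\delta:\ \deg x\gg_{g,\delta}\Delta^{\delta}\text{ for all CM points }x\in\mathcal A_g\}.$$
Edixhoven conjectured that $\delta_g>0$. We write $D_F$ for the absolute discriminant of a field $F$.

### Previous results

* Tsimerman [T1] proved $\delta_g>0$ for $g\le6$, and for all $g$ under GRH. His explicit exponents concern maximal orders. The general one, under GRH, is $1/(2g^2)$.
* Tsimerman [T2] then proved $\delta_g>0$ for all $g$, using the averaged Colmez formula [AGHM, YZ] and the Masser–Wüstholz isogeny theorem. This was extended to all Shimura varieties in [BSY, PST], with unspecified exponents.
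* Using the methods of Gaudron and Rémond [GR1, GR2] in place of the isogeny theorem gives $\delta_g\ge 1/(2g)$. I have not seen this stated, but the deduction is short (§3), and I treat it as the state of the art.

To my knowledge, the only known value was $\delta_1=1/2$ (Siegel).

### New results

**Theorem 1.** *If $g$ is a power of $2$, then $\delta_g=1/(2g)$. For every $g$,*
$$\frac1{2g}\le\delta_g\le\frac1{2g}\Big(1+O\big((\log 2g)^{-1/2}\big)\Big).$$

Theorem 1 uses only refereed results. The remaining theorems use one more input, the quasi-Riemann hypothesis:

> **(Z)** The Dedekind zeta function of a number field has no zero with $\operatorname{Re}s>7/8$.

Statement (Z) is proved in the 2026 preprints of OpenAI [OAI] for abelian fields and of Liu [Liu] for all number fields. I have not checked those proofs, so I mark each use of (Z). Any fixed half-plane $\operatorname{Re}s>\theta$ with $\theta<1$ would serve. As far as I know, the improved exponents below are new even under GRH. All their implied constants are effective.

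**Theorem 2** (using (Z)). *Every CM point satisfies $\deg x\gg_{g,\varepsilon}\Delta^{1/d-\varepsilon}$. If $d$ is not a power of $2$, then*
$$\deg x\gg_{g,\varepsilon}\Delta^{1/d+1/d^7-\varepsilon}.$$
*Hence $\delta_g\ge \frac1{2g}+\frac1{(2g)^{7}}$ when $g$ is not a power of $2$. In particular, $\delta_g=1/(2g)$ if and only if $g$ is a power of $2$.*

For nondegenerate CM types the gain can be much larger.

**Theorem 3** (using (Z)). *Suppose that $A$ is simple, that its Mumford–Tate group has dimension $g+1$, and that its reflex field has degree $N$. Then*
$$\deg x\gg_{g,\varepsilon}D_K^{\,1/(16\sqrt{2g\log 8N})-\varepsilon}.$$

If $K/\mathbb Q$ is Galois, then $N\le2g$. The exponent is then $\gg(g\log 2g)^{-1/2}$, in place of $1/(2g)$.

The method also applies to class group torsion, which was the obstacle in [T1].

**Theorem 4** (using (Z)). *For every number field $F$ of degree $n\ge2$ and every $\ell\ge1$,*
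$$|\mathrm{Cl}_F[\ell]|\ll_{n,\ell,\varepsilon}D_F^{\frac12-\frac1{2\ell}+\varepsilon}.$$

The general saving known under GRH was $1/(2\ell(n-1))$, due to Ellenberg and Venkatesh [EV]. See [W, FSW] for recent work.

I do not determine the exact value of $\delta_g$ when $g$ is not a power of $2$.

**Method.** The arguments of [EV] and [T1, §7.3] apply the pigeonhole principle to small split primes to produce one generator of small height. We add an entropy argument (§5), which produces enough small points to span any prescribed space of characters of the Mumford–Tate torus.

## 2. Background on CM points

The algebra $K$ is a product of CM fields, one for each isogeny class of simple factors of $A$. Let $\Sigma=\operatorname{Hom}(K,\overline{\mathbb Q})$, and let $\Phi\subset\Sigma$ be the CM type. Let $L$ be the Galois field generated by the images of $K$, and put $G=\operatorname{Gal}(L/\mathbb Q)$. Then $[L:\mathbb Q]\ll_g1$ and $D_L\le\Delta^{O_g(1)}$.

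Let $\mu$ be the cocharacter of $\operatorname{Res}_{K/\mathbb Q}\mathbb G_m$ with $\langle\varphi,\mu\rangle=1_\Phi(\varphi)$. The Mumford–Tate torus $T$ is the smallest $\mathbb Q$-subtorus through which $\mu$ factors. We write characters additively and use the following standard facts.

**(F1)** The conjugates $\sigma\mu$ span $X_*(T)_{\mathbb Q}$, and $\langle\varphi,\sigma\mu\rangle=1_{\sigma\Phi}(\varphi)$. The elements of $\Sigma$ restrict to distinct characters of $T$, since $K$ is the centre of the commutant of $T$.

**(F2)** The character $\eta=\varphi+\bar\varphi$ of $T$ is independent of $\varphi$. For $t\in T(\mathbb Q)$ we have $|\varphi(t)|^2=\eta(t)\in\mathbb Q_{>0}$.

**(F3)** Put $U=T(\mathbb A_f)\cap\widehat R^\times$, and let $r:\operatorname{Res}_{L/\mathbb Q}\mathbb G_m\to T$ be the norm of $\mu$. Let $H$ be the image of $\mathbb A_{L,f}^\times$ under $r$ in $T(\mathbb Q)\backslash T(\mathbb A_f)/U$. Then
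$$\deg x\asymp_g|H|.$$

Fact (F3) follows from the main theorem of complex multiplication and the injectivity, at neat level, of the map from the Shimura variety of $T$ to the Siegel variety. See [T1, §§7.1–7.2].

## 3. The bound $\delta_g\ge1/(2g)$

We use the period theorem [GR1, Théorème 1.3] in the following form. Let $(B,\mathcal L)$ be a polarized abelian variety of dimension $n$ over a number field $k\subset\mathbb C$. If a period $\omega$ is tangent to no proper abelian subvariety, then
$$(\deg_{\mathcal L}B)^{1/n}\ll_n[k:\mathbb Q]\,\|\omega\|_{\mathcal L}^2\,\max\big(1,h_F(B),\log([k:\mathbb Q]\|\omega\|_{\mathcal L}^2)\big).\tag{1}$$
The idea of applying it to a canonical variety and period attached to $A$ comes from [GR2].

Let $\omega\in H_1(A^{2g},\mathbb Z)$ have as its components a basis of $H_1(A,\mathbb Z)$. The subspace $K\omega$ is a sub-Hodge structure, and its integral points are $R\omega$. So $A^{2g}$ contains $B=\mathbb C^\Phi/R$, of dimension $n=d/2$.

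By (F1), the sub-Hodge structures of $K$ are ideals. Hence the period $1\in R$ is tangent to no proper abelian subvariety of $B$. By adjoining a level $3$ structure [Si], we may define $A$, $B$ and all their endomorphisms and polarizations over a field $k$ with $[k:\mathbb Q]\ll_g\deg x$.

The lattice $\mathcal O_K\subset\mathbb C^\Phi$ has covering radius $\ll_g\Delta^{1/2}$. So for some $y\asymp_g\Delta^{1/2}$ there is $\alpha\in\mathcal O_K$ within $y/2$ of $(iy,\dots,iy)$. Put $\xi=\alpha-\bar\alpha$.

The Hermitian form $2\sum_{\varphi\in\Phi}|\varphi(\xi)|\,z_\varphi\bar z'_\varphi$ has imaginary part $\pm\operatorname{Tr}(\xi z\bar z')$ on $R$, so it defines a polarization $\mathcal L$. We have $\|1\|_{\mathcal L}^2\asymp y$ and $\deg_{\mathcal L}B\asymp y^{n}\Delta^{1/2}$. Thus (1) gives
$$\Delta^{1/d}\ll_g\deg x\cdot\max\big(h_F(B),\log\Delta,\log\deg x\big).$$

Finally,
$$h_F(B)\le h_F(\mathbb C^\Phi/\mathcal O_K)+\tfrac12\log[\mathcal O_K:R]\ll_{g,\varepsilon}\Delta^\varepsilon.$$
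Here we use Faltings' isogeny inequality and [T2, Corollary 3.3], which bounds the height of a variety with CM by a maximal order $\mathcal O_E$ by $O_{g,\varepsilon}(D_E^\varepsilon)$. Therefore $\deg x\gg\Delta^{1/d-\varepsilon}$. ∎

## 4. Small orbits: proof of Theorem 1

**Proposition 5.** *Let $\mathcal D$ be a family of subsets of $\{1,\dots,n\}$ that is closed under taking subsets. Let $\mathcal D^c$ be the family of their complements. Suppose that $\mathcal D\cap\mathcal D^c=\emptyset$ and that $\mathcal D\cup\mathcal D^c$ is $S_n$-invariant. Suppose that $\mathcal D$ contains exactly $n'\ge1$ singletons, and put $s=\sum_{I\in\mathcal D}|I|$. Then $\delta_g\le n'/(4s)$ for all $g\ge|\mathcal D|$.*

*Proof.* **The isogeny class.** Fix a totally real field of degree $n$, with Galois closure $\tilde F$. The group
$$\operatorname{Gal}(\tilde F(i)/\mathbb Q)=\operatorname{Gal}(\tilde F/\mathbb Q)\times\{1,c\}$$
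acts on $\Sigma=\mathcal D\cup\mathcal D^c$. The first factor permutes $\{1,\dots,n\}$, and complex conjugation $c$ takes complements. This Galois set defines a CM algebra $K$, with CM type $\Phi=\{I\in\Sigma:1\in I\}$.

The conjugates of $\mu$ are the functions $I\mapsto1_{j\in I}$ and $I\mapsto1_{j\notin I}$. They separate the points of $\Sigma$. So $\mathbb C^\Phi/\Lambda$ has endomorphism algebra $K$ for every lattice $\Lambda\subset K$.

Fix a lattice $\Lambda_0$ with a principal polarization, and a prime $p$ split completely in $\tilde F(i)$. Then
$$K\otimes\mathbb Q_p=\mathbb Q_p^{\mathcal D}\oplus\mathbb Q_p^{\mathcal D^c},$$
and both summands are Lagrangian for the Riemann form.

**The lattices.** For $I\in\mathcal D$, let $b_I$ be the function $J\mapsto1_{I\subset J}$ on $\mathcal D$. By triangularity, these functions form a basis of $\mathbb Z_p^{\mathcal D}$. The product $b_Ib_{I'}$ is $b_{I\cup I'}$ if $I\cup I'\in\mathcal D$, and is $0$ otherwise. So for any power $f$ of $p$,
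$$M_f=\bigoplus_{I\in\mathcal D}\mathbb Z_p\,f^{|I|}b_I$$
is a unital subring of $\mathbb Z_p^{\mathcal D}$ of index $f^s$.

Let $M_f^\vee\subset\mathbb Q_p^{\mathcal D^c}$ be its dual. Let $\Lambda_f$ equal $M_f\oplus M_f^\vee$ at $p$ and $\Lambda_0$ at all other primes. This lattice is self-dual, so it defines a point $x_f\in\mathcal A_{|\mathcal D|}$. Its endomorphism ring is $M_f\times\overline{M_f}$ at $p$, and is independent of $f$ elsewhere. Hence $\Delta\asymp f^{4s}$.

**The orbits.** Let $T(\mathbb Z_p)$ be the maximal compact subgroup of $T(\mathbb Q_p)$, and take $t=(t_I)\in T(\mathbb Z_p)$. For $\{j\}\in\mathcal D$ put $u_j=t_{\{j\}}/t_\emptyset$. Then
$$t_I=t_\emptyset\prod_{j\in I}u_j\qquad(I\in\mathcal D),$$
because this identity holds on every conjugate of $\mu$.

Suppose that every $u_j\equiv1\pmod f$. Then
$$t|_{\mathcal D}=t_\emptyset\prod_j\big(1+(u_j-1)b_{\{j\}}\big)\in M_f,$$
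and the same holds for $t^{-1}$. As $t$ is a similitude with unit multiplier, it also preserves $M_f^\vee$. Therefore $[T(\mathbb Z_p):U_p]\le f^{n'}$. The torus $T$ is fixed, so (F3) gives $\deg x_f\ll f^{n'}$.

This proves the claim for $g=|\mathcal D|$. For larger $g$, multiply by a power of a fixed CM elliptic curve that is not isogenous to any factor. This changes $\Delta$ and $\deg x_f$ by bounded factors. ∎

*Proof of Theorem 1.* The lower bound is §3. The upper bound for $g=1$ is the classical class number bound.

For $g=2^k$ with $k\ge1$, take $n=k+1$ and let $\mathcal D$ consist of all subsets of $\{1,\dots,k\}$. Then $n'=k$ and $s=kg/2$, so $\delta_g\le1/(2g)$. The case $k=1$ also shows $\delta_g\le1/4$ for all $g\ge2$.

It remains to treat large $g$. Choose $n$ with $2^{n-3}\le g<2^{n-2}$. Let $\mathcal D=\{I:|I|\le j\}$, with $j$ maximal subject to $|\mathcal D|\le g$. Then $1\le j<n/2$, so Proposition 5 applies with $n'=n$.

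Every binomial coefficient $\binom ni$ is $O(2^n/\sqrt n)$, so $|\mathcal D|=g(1-O(n^{-1/2}))$. By Cauchy–Schwarz,
$$\sum_{I\in\mathcal D}\Big(\frac n2-|I|\Big)\le2^n\frac{\sqrt n}2\le4g\sqrt n.$$
Hence $s=\frac{ng}2(1-O(n^{-1/2}))$, and $\delta_g\le n/(4s)$ is the required bound. ∎

**Remark.** For $g=2^{n-1}$, the exponent $1/(2g)$ also cannot be improved in the setting of the main bound of [T2], which concerns simple unpolarized varieties with maximal order.

Fix a totally real field $F$ of degree $n$. Let $E=F(\sqrt{-\alpha})$, where $\alpha\in\mathcal O_F$ is totally positive and its norm is a large prime $p$ split completely in $F$. The inertia groups at $p$ are generated by the single sign changes. Together they act transitively on the $2^n$ CM types of $E$, and each acts freely.

So the reflex field $K$ has degree $2g$, and $p^g\mid D_K$. For the reflex type $\Phi$, the field of moduli of $\mathbb C^\Phi/\mathcal O_K$ lies in the Hilbert class field of $E$. Its degree is therefore $\ll p^{1/2+\varepsilon}\le D_K^{1/(2g)+\varepsilon}$. In particular, the value $\delta(4)=1/7$ in the arXiv version of [T1] is too large.

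## 5. A spanning principle

Let $\Omega$ be a finite set with $M\ge1$ elements. A *monotone family of rank $e$* assigns to each finite tuple $\mathbf a$ of elements of $\Omega$ a subspace $W(\mathbf a)$ of a fixed $e$-dimensional vector space. We require that $W(\mathbf a)$ is independent of the order of the entries, and can only grow when an entry is appended. Write $\mathbf a'$ for $\mathbf a$ with its last entry removed.

**Lemma 6.** *Let $W$ be such a family, and let $k_0\ge0$ and $J\ge1$ be integers. There exist $k\in(k_0,k_0+J]$ and $Y\subset\Omega^k$ such that*
$$|Y|\ge2^{-k-1}M^{k(1-2e/J)}$$
*and $W(\mathbf a')=W(\mathbf a)=W(\mathbf b)$ for all distinct $\mathbf a,\mathbf b\in Y$.*

*Proof.* The mean of $\dim W$ on $\Omega^k$ is nondecreasing in $k$ and lies in $[0,e]$. So for some $k\in(k_0,k_0+J]$ it increases by at most $\theta=e/J$ from $k-1$ to $k$.

Let $\mathbf a$ be uniformly distributed on $\Omega^k$, and put $W=W(\mathbf a)$. Let $\mathbf a^{(i)}$ be $\mathbf a$ with its $i$th entry removed. For each $i$,
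$$\Pr\big(W\ne W(\mathbf a^{(i)})\big)\le\theta.$$

Write $\mathbf H$ for Shannon entropy. Given $\mathbf a^{(i)}$, we can determine $W$ by revealing whether $W=W(\mathbf a^{(i)})$ and, if not, revealing $a_i$. Hence
$$\mathbf H(W\mid\mathbf a^{(i)})\le\log2+\theta\log M.$$

The entries $a_i$ are independent and together determine $W$. The chain rule therefore gives the following form of Han's inequality:
$$\begin{aligned}\mathbf H(W)&=\sum_i\big(\mathbf H(a_i)-\mathbf H(a_i\mid W,a_1,\dots,a_{i-1})\big)\\&\le\sum_i\big(\mathbf H(a_i)-\mathbf H(a_i\mid W,\mathbf a^{(i)})\big)=\sum_i\mathbf H(W\mid\mathbf a^{(i)}).\end{aligned}$$
Thus $\mathbf H(W)\le k\log2+\theta k\log M$.

Define $Z=W$ if $W=W(\mathbf a')$, and $Z=\mathbf a$ otherwise. Then
$$\mathbf H(Z)\le\mathbf H(W)+\log2+\theta k\log M\le(k+1)\log2+2\theta k\log M.$$
Some value of $Z$ has probability at least $\exp(-\mathbf H(Z))$. Let $Y$ be its fibre. If $|Y|>1$, that value is a subspace, which gives the stated equalities. ∎

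**Proposition 7** (using (Z)). *Given $n$, $e$ and $0<\varepsilon<1$, there are constants $k_1$ and $\Xi_0$ with the following property. Let $L/\mathbb Q$ be Galois of degree at most $n$, and let $m,q$ be positive integers with $\Xi:=mqD_L\ge\Xi_0$.*

*Then there are $P$ and a set $\Omega$ of primes in $(P,2P]$, split completely in $L$ and not dividing $q$, for which the following holds. For every monotone family $W$ of rank $e$ on $\Omega$, and every colouring of the tuples with $m$ colours, there exist $k\le k_1$ and $\mathbf a,\mathbf b\in\Omega^k$ such that:*

1. *$P^k\le m\,\Xi^\varepsilon$;*
2. *$\mathbf a$ and $\mathbf b$ have the same colour and are not permutations of each other;*
3. *$W(\mathbf a')=W(\mathbf a)=W(\mathbf b)$.*

*Proof.* Put $J=\lceil(16e+8)/\varepsilon\rceil$, $k_1=2J^2$ and $P=\Xi^{1/J^2}$. Let $\Omega$ consist of all the primes allowed in the statement.

By (Z) and the truncated explicit formula [LO], the Chebyshev function of $L$ satisfies
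$$\psi_L(y)=y+O_n\big(y^{7/8}\log^2(yD_L)\big).$$
Higher prime powers and primes of degree greater than one contribute $O_n(y^{1/2}\log y)$. At most $J^2$ primes exceeding $P$ divide $qD_L$. So $|\Omega|\ge P^{1-1/J}$ when $\Xi_0$ is large.

Let $k_0$ be least with $P^{k_0}\ge m\Xi^{\varepsilon/2}$, and apply Lemma 6. The resulting $k$ satisfies
$$m\Xi^{\varepsilon/2}\le P^k\le m\Xi^{\varepsilon/2}P^{J+1}\le m\Xi^\varepsilon\le\Xi^2.$$
In particular $k\le k_1$. For large $\Xi_0$,
$$|Y|\ge2^{-k-1}P^k\,\Xi^{-(4e+2)/J}\ge2^{-k-1}m\,\Xi^{\varepsilon/4}>k!\,m.$$
So some colour occurs more than $k!$ times in $Y$. Two tuples of that colour are not permutations of each other. ∎

Now return to a CM point $x$, and put $m=|H|$. For each prime $p$ split completely in $L$, fix an embedding $L\hookrightarrow\mathbb Q_p$. Put
$$r_p=\mu(p)\in T(\mathbb Q_p)\subset T(\mathbb A_f).$$
This is the image under $r$ of a uniformizer, so its class lies in $H$. For a tuple $\mathbf a$ of such primes, put $r_{\mathbf a}=\prod_i r_{a_i}$.

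**Proposition 8** (using (Z)). *Let $S\subset X^*(T)$ have $e$ elements, and let $\Delta$ be large in terms of $g,e,\varepsilon$. There exist $P$, an integer $k\ll_{g,e,\varepsilon}1$, and $k$-tuples $\mathbf a,\mathbf c_1,\dots,\mathbf c_e$ of completely split primes in $(P,2P]$ not dividing $\Delta$, together with points*
$$t_j\in T(\mathbb Q)\cap r_{\mathbf c_j}r_{\mathbf a}^{-1}U\qquad(1\le j\le e),$$
*such that*
$$X:=P^k\le m(m\Delta)^\varepsilon\qquad\text{and}\qquad\det\big(\chi(t_j)\big)_{\chi\in S,\ j\le e}\ne0.$$
*Moreover, $|\varphi(t_j)|\ll_{g,e,\varepsilon}1$ for all $\varphi\in\Sigma$.*

*Proof.* For $t\in T(\mathbb Q)$ put $\rho(t)=(\chi(t))_{\chi\in S}$, an element of the algebra $L^S$. Let $W(\mathbf a)$ be the $L$-span of all $\rho(t)$ with $t\in T(\mathbb Q)\cap r_{\mathbf c}r_{\mathbf a}^{-1}U$, where $\mathbf c$ ranges over tuples in $\Omega$ of the same length as $\mathbf a$. This space contains $1$. The family is monotone, since we may append the same prime to $\mathbf a$ and $\mathbf c$.

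Colour $\mathbf a$ by the class of $r_{\mathbf a}$ in $H$. Apply Proposition 7 with $q=\Delta$, shrinking $\varepsilon$ to absorb $D_L\le\Delta^{O_g(1)}$. We obtain $\mathbf a$, $\mathbf b$ and a point $t\in T(\mathbb Q)\cap r_{\mathbf a}r_{\mathbf b}^{-1}U$. Then
$$\rho(t)W(\mathbf a)\subset W(\mathbf b)=W(\mathbf a).$$

Some prime $p$ has multiplicities in $\mathbf a$ and $\mathbf b$ that differ by $c\ne0$. As $U$ is compact, $v_p(\chi(t))=c\langle\chi,\mu\rangle$ for every $\chi\in X^*(T)$. If $\chi(t)=1$, then $(\sigma\chi)(t)=1$ for all $\sigma\in G$. So $\chi$ is orthogonal to every conjugate of $\mu$, and $\chi=0$ by (F1).

The coordinates of $\rho(t)$ are therefore distinct, so its powers span $L^S$. Hence $W(\mathbf a)=L^S$, which gives the points $t_j$.

Finally, $\eta(t_j)$ is the product of the primes in $\mathbf c_j$ divided by the product of those in $\mathbf a$. So $|\varphi(t_j)|^2\le2^k$ by (F2). ∎

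## 6. Proof of Theorem 2

Implied constants depend on $g$ and $\varepsilon$, and we may assume that $\Delta$ is large. Apply Proposition 8 to $S=\Sigma+\Sigma$, so that $e\le d(d+1)/2$.

### The exponent $1/d$

The points $t_j$ span $K$. Indeed, suppose $\sum_\varphi c_\varphi\varphi(t_j)=0$ for all $j$, with the $c_\varphi$ not all zero. Multiplying by $\varphi_0(t_j)$, for a fixed $\varphi_0\in\Sigma$, gives a relation among the rows of a nonsingular matrix.

Let $\Lambda=K\cap r_{\mathbf a}^{-1}\widehat R$. This lattice is locally principal over $R$, so its multiplier ring is $R$.

At each prime $p$ in our tuples, $R\otimes\mathbb Z_p=\mathbb Z_p^\Sigma$. The element $r_p$ has $d/2$ coordinates equal to $p$ and the rest equal to $1$. Hence every $t_j$ lies in $\Lambda$, and the covolume of $\Lambda$ in $K\otimes\mathbb R$ is $\asymp1/Q$, where
$$Q=X^{d/2}\Delta^{-1/2}.$$

The $t_j$ are bounded in $K\otimes\mathbb R$. Consequently:

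$(*)$ *The determinant of any $d$ of the $t_j$, in a basis of $\Lambda$, is an integer of size $\ll Q$.*

One such determinant is nonzero. So $Q\gg1$, that is, $X\gg\Delta^{1/d}$. Since $X\le m(m\Delta)^\varepsilon$ and $m\asymp\deg x$, the first assertion follows.

### Recovering $K$ from the points

Write $u\odot v$ for the product in $\operatorname{Sym}^2_{\mathbb Q}K$. Let $V$ be the span of the elements $t_j\odot t_j$, and put
$$\mathfrak g=\{\xi\in\operatorname{End}_{\mathbb Q}(K):\ t_j\odot\xi t_j\in V\text{ for all }j\}.$$
This definition uses only the vector space structure of $K$.

**Lemma 9.** *If $d$ is not a power of $2$, then $\operatorname{Lie}T\subset\mathfrak g\subset K$, where $K$ acts on itself by multiplication.*

*Proof.* Extend scalars to $\overline{\mathbb Q}$, with coordinates $z_\varphi$ for $\varphi\in\Sigma$. The space $\mathcal I$ of quadratic forms vanishing on $T$ has codimension $|\Sigma+\Sigma|=e$. The $e$ elements $t_j\odot t_j$ are independent and are annihilated by $\mathcal I$. So $V$ is the annihilator of $\mathcal I$.

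Thus $\mathfrak g$ is the stabilizer of $\mathcal I$ for the action by derivations. It contains $\operatorname{Lie}T$ and is normalized by $T$, so it is a sum of weight spaces. By (F1), its weight-zero part is diagonal, and so lies in $K\otimes\overline{\mathbb Q}$.

Suppose that $\mathfrak g$ has a nonzero element of nonzero weight. It acts on linear forms by
$$z_\varphi\mapsto c_\varphi z_{\varphi+\alpha},$$
where $\alpha\ne0$, and $c_\varphi=0$ unless $\varphi+\alpha\in\Sigma$. Apply it to $z_\varphi z_{\bar\varphi}-z_\psi z_{\bar\psi}\in\mathcal I$ and evaluate at $1\in T$. This shows that $\kappa=c_\varphi+c_{\bar\varphi}$ is independent of $\varphi$.

If $c_\varphi\ne0$, then $\varphi+\alpha\in\Sigma$. If $c_{\bar\varphi}\ne0$, then $\varphi-\alpha=\eta-(\bar\varphi+\alpha)\in\Sigma$. But $\varphi+\alpha$ and $\varphi-\alpha$ cannot both lie in $\Sigma$: some $\sigma\mu$ pairs nontrivially with $\alpha$, and it takes only two values on $\Sigma$.

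So at most one of $c_\varphi,c_{\bar\varphi}$ is nonzero, which forces $\kappa\ne0$. It follows that for every $\varphi$, exactly one of $\varphi\pm\alpha$ lies in $\Sigma$. Call it $\tau(\varphi)$. Then $\tau$ is an involution of $\Sigma$.

Let $\Pi_1,\dots,\Pi_n$ be the distinct partitions $\{\sigma\Phi,\sigma\bar\Phi\}$ of $\Sigma$. There are two cases.

* If $\langle\alpha,\sigma\mu\rangle=0$, then $\tau$ preserves $\sigma\Phi$.
* Otherwise $\sigma\Phi$ is the set $\{\varphi:\varphi+\alpha\in\Sigma\}$ or its complement.

So $\tau$ exchanges the two halves of exactly one $\Pi_i$, and preserves the halves of all the others. The group $G$ permutes the partitions transitively, so every $\Pi_i$ has such an involution.

The partitions define a map $\Sigma\to\{0,1\}^n$, which is injective by (F1). Its image is stable under flipping any one coordinate. Hence $d=2^n$, a contradiction. ∎

### The improved exponent

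Assume that $d$ is not a power of $2$. Renumber so that $t_1,\dots,t_d$ is a basis of $K$. Let $\Lambda_0$ be its $\mathbb Z$-span, and put $q=[\Lambda:\Lambda_0]$. By $(*)$ and Cramer's rule, $q\ll Q$, and each $v_j=qt_j$ has integer coordinates $\ll Q$ in this basis.

Consider the homogeneous linear system
$$v_j\odot\xi v_j=\sum_{l}c_{jl}\,v_l\odot v_l\qquad(1\le j\le e).$$
Its unknowns are the matrix entries of $\xi$ and the numbers $c_{jl}$. There are $d^2+e^2\le d^4$ unknowns, and the coefficients are integers $\ll Q^2$. By Cramer's rule, $\mathfrak g$ is spanned by at most $d^4$ integer matrices with entries $\ll Q^{2d^4}$.

The discriminant of the characteristic polynomial is a polynomial of degree $d(d-1)$ on $\mathfrak g$. By (F1), it is not identically zero on $\operatorname{Lie}T$. So some combination $\xi$ of our matrices, with coefficients in $\{0,\dots,d^2\}$, has distinct eigenvalues.

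By Lemma 9, $\xi\in K$. Also $q\xi\Lambda\subset\xi\Lambda_0\subset\Lambda$, so $q\xi\in R$. Thus $\mathbb Z[q\xi]$ has finite index in $R$. The eigenvalues of $q\xi$ are $\ll Q^{2d^4+1}$, and hence
$$\Delta\le|\operatorname{Disc}\mathbb Z[q\xi]|\ll Q^{(2d^4+1)d(d-1)}\ll Q^{2d^6}=X^{d^7}\Delta^{-d^6}.$$
So $X\gg\Delta^{1/d+1/d^7}$, which proves the second assertion.

Finally, suppose that $g$ is not a power of $2$. If $d=2g$, the second assertion applies. If $d\le2g-2$, the first gives a larger exponent. Together with Theorem 1, this completes the proof. ∎

## 7. Proof of Theorem 3

Here $K$ is a field of degree $2g$, $T=\{t:t\bar t\in\mathbb G_m\}$, and $\Phi$ has $N$ conjugates. So the $2^g$ CM types $\Psi$ of $K$ give distinct characters $\chi_\Psi=\sum_{\varphi\in\Psi}\varphi$ of $T$.

Put $w=\sqrt{2g\log8N}$ and
$$S=\Big\{\Psi:\ \big|\,|\Psi\cap\sigma\Phi|-\tfrac g2\,\big|\le\tfrac w2\ \text{ for all }\sigma\in G\Big\}.$$
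For a uniformly random $\Psi$, Hoeffding's inequality gives
$$\Pr\big(|\Psi\cap\sigma\Phi|>\tfrac{g+w}2\big)\le\exp(-w^2/2g)=\frac1{8N}.$$
A downward deviation for $\sigma\Phi$ is an upward deviation for $\sigma\bar\Phi$. So $S$ omits at most $2^g/8$ types. It is also $G$-stable. Put $e=|S|$.

**Lemma 10.** *Let $p>2g$, and let $u_1,\dots,u_e\in\mathcal O_K\otimes\mathbb Z_p$. Then*
$$v_p\Big(\det\big(\chi_\Psi(u_j)\big)_{\Psi\in S,\,j}\Big)\ge2^{g-5}\,v_p(D_K).$$

*Proof.* Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbb Q_p$. Ramification at $p$ is tame. So $\mathcal O_K\otimes\mathcal O$ is a product of conjugation-stable blocks of two kinds:

* (a) $\mathcal O[\pi]\times\mathcal O[\pi]$ with $\pi^a=p$, where conjugation exchanges the factors;
* (b) $\mathcal O[\pi]$ with $\pi^{2a}=p$, where conjugation sends $\pi$ to $-\pi$.

These contribute $2(a-1)$ and $2a-1$ to $v_p(D_K)$, respectively.

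Each block carries $a$ conjugate pairs of embeddings $(\varphi_i,\bar\varphi_i)$. In case (a), choose the $\varphi_i$ on the first factor. Put $\theta_i=\varphi_i(\pi)$. For each block there are polynomials $f_j,f_j^*$ over $\mathcal O$ with
$$\varphi_i(u_j)=f_j(\theta_i),\qquad\bar\varphi_i(u_j)=f_j^*(\theta_i).$$
In case (b) we take $f_j^*(\theta)=f_j(-\theta)$.

Now regard $\theta_1,\dots,\theta_g$ as indeterminates, so that the determinant lies in $\mathcal O[\theta_1,\dots,\theta_g]$.

Let $i\ne i'$ belong to the same block. Modulo $\theta_i-\theta_{i'}$, the row of a type containing $\varphi_i$ and $\bar\varphi_{i'}$ equals the row of the type obtained by conjugating these two embeddings. There are $2^g/4$ disjoint such pairs of types, and at least $2^g/8$ of them lie in $S$. So the determinant is divisible by $\theta_i-\theta_{i'}$ to order at least $2^{g-3}$.

In case (b) the same holds for $\theta_i+\theta_{i'}$, using the types that contain $\varphi_i$ and $\varphi_{i'}$. It also holds for $\theta_i$, by conjugating $\varphi_i$ alone.

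Taking $i<i'$, these linear forms are pairwise non-associate primes of a unique factorization domain. So the product of these powers divides the determinant. After specializing the $\theta_i$, the valuations of the linear forms from one block add up to at least
$$\binom a2\frac1a=\frac{a-1}2\quad\text{in case (a)},\qquad\Big(2\binom a2+a\Big)\frac1{2a}=\frac a2\quad\text{in case (b)}.$$
In both cases this is at least a quarter of the block's contribution to $v_p(D_K)$. ∎

We may assume that $\Delta$ is large. Apply Proposition 8 to the characters $\chi_\Psi$ with $\Psi\in S$, and let $\Theta=\det(\chi_\Psi(t_j))$. Galois permutes the rows, so $\Theta^2\in\mathbb Q^\times$. Also $|\Theta|\ll1$. We bound $|\Theta|=\prod_pp^{v_p(\Theta)}$ from below.

Suppose that a split prime $p$ occurs $b$ times in $\mathbf a$ and $b_j$ times in $\mathbf c_j$. Then
$$v_p(\chi_\Psi(t_j))=(b_j-b)\,|\Psi\cap\Phi|.$$
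We have $|\Psi\cap\Phi|\ge(g-w)/2$ on $S$. Since $S$ is stable under conjugation, $\sum_{\Psi\in S}|\Psi\cap\Phi|=eg/2$. Expanding the determinant gives
$$v_p(\Theta)\ge\frac{g-w}2\sum_jb_j-\frac{eg}2\,b.$$
The product of the primes in each tuple is $\asymp X$. So the primes in the tuples together contribute $\gg X^{-ew/2}$ to $|\Theta|$.

At every other prime the $t_j$ are integral, and Lemma 10 applies when $p>2g$. The primes $p\le2g$ contribute a bounded factor to $D_K$. Therefore
$$1\gg|\Theta|\gg X^{-ew/2}D_K^{2^{g-5}}.$$
As $e\le2^g$, we obtain $X\gg D_K^{1/(16w)}$.

Finally, Theorem 2 gives $\Delta\ll m^{3g}$, so $X\ll m^{1+(3g+1)\varepsilon}$. The theorem follows from (F3). ∎

## 8. Proof of Theorem 4

We may assume that $D_F$ is large. Let $L$ be the Galois closure of $F$. Above each prime $p$ split completely in $L$, fix one prime of $F$. For a tuple $\mathbf a$, let $I_{\mathbf a}$ be the product of the corresponding ideals.

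**The colouring.** Fix a representative ideal for each class of $\mathrm{Cl}_F/\mathrm{Cl}_F[\ell]$. The successive minima of the unit lattice are $\gg_n1$. So the parallelepiped spanned by a reduced basis can be cut into $\ll_n\mathrm{Reg}_F$ pieces of sup-norm diameter at most $1$.

If $I$ represents the class of $I_{\mathbf a}$, choose a generator $\beta_{\mathbf a}$ of $(I_{\mathbf a}I^{-1})^\ell$ such that the vector
$$\big(\log|\sigma\beta_{\mathbf a}|-\tfrac1n\log|N_{F/\mathbb Q}\beta_{\mathbf a}|\big)_\sigma$$
lies in that parallelepiped. Colour $\mathbf a$ by its class and by the piece containing this vector. By Landau's upper bound for $|\mathrm{Cl}_F|\,\mathrm{Reg}_F$, the number $m$ of colours satisfies
$$m\ll D_F^{1/2+\varepsilon}/|\mathrm{Cl}_F[\ell]|.\tag{2}$$

**The family.** Take $k_1$, $P$ and $\Omega$ from Proposition 7, with $e=n$ and $q=1$. Put $C=3\cdot2^{k_1\ell}$. For $\mathbf a\in\Omega^k$ define
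$$W(\mathbf a)=\operatorname{span}_{\mathbb Q}\{\alpha\in I_{\mathbf a}^{-\ell}:\ |\sigma\alpha|\le C^k\text{ for all }\sigma\}.$$
This is a monotone family, and each member contains $1$.

Let $\mathbf a,\mathbf b$ be given by Proposition 7, and put $t=\beta_{\mathbf a}/\beta_{\mathbf b}$. Then $(t)=(I_{\mathbf a}I_{\mathbf b}^{-1})^\ell$, and $|\sigma t|\le C$ for all $\sigma$. Hence
$$tW(\mathbf a)=tW(\mathbf a')\subset W(\mathbf b)=W(\mathbf a).$$

For some $p\in\Omega$, the element $t$ has nonzero valuation at exactly one of the $n$ primes above $p$. So $t$ lies in no proper subfield of $F$, and therefore $W(\mathbf a)=F$.

Thus $I_{\mathbf a}^{-\ell}$ contains $n$ independent vectors of bounded length. Its covolume is $\asymp D_F^{1/2}P^{-k\ell}$, so
$$D_F^{1/(2\ell)}\ll P^k\le m(mD_L)^\varepsilon.$$
Since $mD_L\ll D_F^{O_n(1)}$, comparison with (2) proves the theorem. ∎
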